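\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\cinf}{C^\infty}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

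\begin{document}
\title[Isoresonant Compactness]{Isoresonant Compactness in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sets of conformally compact manifolds with the same hyperbolic ends and the same resonances. Such a set is precompact in the $\cinf$ topology in dimension three with no further hypothesis, and in dimensions four, five and six if the sectional curvatures are bounded above. In every dimension, concentration of curvature is the only obstruction to precompactness. The results also apply to isospectral closed manifolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro.sec}

Manifolds that are not isometric can have the same resonances, as the examples of Guillop\'e--Zworski \cite[Remark~2.15]{GZ97} and Brooks--Gornet--Perry \cite{BGP} show. One can still ask whether an isoresonant set must be compact. The model for this question is the isospectral compactness problem for closed manifolds, which Osgood--Phillips--Sarnak \cite{OPS} solved for surfaces. In dimension three, Anderson \cite{And} and Brooks--Perry--Petersen \cite{BPP} obtained conditional results, and a recent preprint of Li--Wu--Zhou \cite{LWZ} removes the conditions. In higher dimensions compactness is known under strong assumptions, such as a two-sided bound on the curvature (Zhou \cite{Zhou}), or integral curvature conditions within a fixed conformal class (Gursky \cite{Gur}, Liu--Wang \cite{LW}). For negatively curved manifolds of dimension at least four, the conclusion of \cite{BPP} is finiteness of topological types.

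Borthwick--Perry \cite{BP}, building on \cite{BJP}, proved three theorems about manifolds with prescribed hyperbolic ends. Isoresonant surfaces form a precompact set. So do negatively curved $3$-manifolds with a common scattering phase. In higher dimensions there are finitely many topological types of negatively curved manifolds with given resonances (even dimensions) or given scattering phase (odd dimensions). The phase is needed in odd dimensions because the resonances are only known to determine it up to a polynomial, and that polynomial contains the volume.

Here we remove the assumption on the phase in all dimensions, remove the curvature assumption in dimension three, and strengthen topological finiteness to smooth precompactness in dimensions four through six.

All manifolds are connected and have dimension $d=n+1\ge2$. If $(X,g)$ is conformally compact and has curvature $-1$ outside a compact set, then the resolvent $R_g(s)=(\Delta_g-s(n-s))^{-1}$ of the nonnegative Laplacian continues meromorphically to $\bbC$ \cite{MM,GZ95}. Its poles, counted with multiplicity, form the resonance set $\calR_g$. Fix such a manifold $(X_0,g_0)$, hyperbolic outside the compact set $K_0$. As in \cite{BP}, let $\calM(X_0,g_0,K_0)$ be the class of complete manifolds $(X,g)$ that admit an isometry
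\[
(X-K,g)\cong (X_0-K_0,g_0)
\]
for some compact $K\subset X$. The topology of $K$ is arbitrary. A subset $\calA$ of this class is \emph{isoresonant} if its members have the same resonance set. It is \emph{precompact} if every sequence in $\calA$ has a subsequence $(X_j,g_j)$ with the following property: there are $(X,g)\in\calM(X_0,g_0,K_0)$ and diffeomorphisms $\varphi_j:X\to X_j$, which respect the identification of the ends outside a fixed compact set, such that $\varphi_j^*g_j\to g$ in $\cinf$.

Our first result is that the theorem for surfaces holds unchanged in dimension three.

\begin{theorem}\label{3d.thm}
If $\dim X_0=3$, then every isoresonant subset of $\calM(X_0,g_0,K_0)$ is precompact.
\end{theorem}

This removes both extra hypotheses from \cite[Thm.~1.2]{BP}. It is the scattering analogue of \cite{LWZ}, and we use the main idea of that paper: a shortest closed geodesic that lies below the conjugate radius always produces a singularity of the wave trace. The additional difficulty here is that the first heat invariants, the volume among them, are not given.

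In the next three dimensions a one-sided curvature bound suffices.

\begin{theorem}\label{456.thm}
Suppose that $4\le \dim X_0\le 6$ and $\kappa\in\bbR$. If $\calA\subset\calM(X_0,g_0,K_0)$ is isoresonant and its members have sectional curvatures at most $\kappa$, then $\calA$ is precompact.
\end{theorem}

Thus in these dimensions the families of \cite[Thm.~1.3]{BP} are precompact. The main new ingredient is that the third heat invariant is coercive for manifolds of nonpositive curvature. Above dimension six the same hypotheses give finiteness.

\begin{theorem}\label{finite.thm}
Suppose that $\dim X_0\ge 7$ and $\kappa\in\bbR$. If $\calA\subset\calM(X_0,g_0,K_0)$ is isoresonant and its members have sectional curvatures at most $\kappa$, then $\calA$ contains finitely many diffeomorphism types.
\end{theorem}

There is also a necessary and sufficient condition for precompactness that is valid in all dimensions. Write $\Rm$ for the curvature tensor, and $\sec_+(x)$ for the positive part of the largest sectional curvature at $x$.

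\begin{theorem}\label{crit.thm}
For each $d$ there is $\vep_d>0$ with the following property. An isoresonant set $\calA\subset\calM(X_0,g_0,K_0)$ of $d$-manifolds is precompact if and only if, for some $\lambda_0>0$,
\begin{equation}\label{crit}
\vol\{|\Rm_g|>\lambda\}\le \vep_d\,\lambda^{-d/2}\qquad\text{for all }\lambda\ge\lambda_0\text{ and }(X,g)\in\calA.
\end{equation}
For $d=4,5$ the same statement holds with $\sec_+$ in place of $|\Rm_g|$.
\end{theorem}

In particular, a uniform bound on $\int_K|\Rm|^p$ for a single $p>d/2$ implies precompactness. Nothing is assumed about volume, injectivity radius or Sobolev constants. As a consequence, the isoresonant class of a $4$-manifold whose curvature is $L^2$-close to $-1$ is precompact, with no condition on its other members (Corollary~\ref{4d.cor}).

The proofs work by reduction to closed manifolds, and they give the following as well.

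\begin{theorem}\label{closed.thm}
Theorems \ref{456.thm} and \ref{crit.thm} hold for sets of closed manifolds with a common Laplace spectrum, precompactness being understood in $\cinf$ modulo diffeomorphisms.
\end{theorem}

To our knowledge this is new for $d\ge4$. It extends the compactness theorem of \cite{BPP} for negatively curved $3$-manifolds up to dimension six, and it replaces the pointwise bound of \cite{Zhou} by a scale-invariant integral condition. One would like to have precompactness in every dimension with no curvature hypothesis. We do not prove this for any $d\ge4$, and for $d\ge7$ we do not prove it even in negative curvature. The obstacle is described at the end of \S\ref{a3.sec}.

In \S\S\ref{wave.sec}--\ref{heat.sec} we extract information about the injectivity radius and the heat invariants from the resonances. Theorem~\ref{finite.thm} is proved in \S\ref{finite.sec} and the compactness theorems in \S\ref{cpt.sec}. Two curvature estimates needed there are postponed to \S\ref{a3.sec}.

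\section{The wave trace}\label{wave.sec}

From now on $\calA\subset\calM(X_0,g_0,K_0)$ is a nonempty isoresonant set, and we write $g\in\calA$ for $(X,g)\in\calA$. Any member of the class can serve as its background, so we assume that $g_0\in\calA$. The notation $A\preceq B$ means $A\le CB$ with $C$ independent of $g\in\calA$.

We first close up the manifolds, in a variant of the doubling used in \cite[\S5]{BP}. Let $\rho$ be a boundary defining function for $X_0$. Choose $\vep$ so small that $Y_0=\{\rho\ge\vep\}$ is a smooth connected domain containing the $3$-neighborhood of $K_0$. Let $M_0=Y_0\cup Z$ be the double of $Y_0$, with a smooth metric that agrees with $g_0$ near $Y_0$. For $g\in\calA$, let $Y_g\subset X$ be the domain corresponding to $Y_0$, and form the closed Riemannian manifold
\[
M_g=Y_g\cup Z .
\]
The cap $Z$ does not depend on $g$.

For a closed $d$-manifold $M$ define the distribution
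\[
\Theta_M(t)=\tr\cos\bigl(t\sqrt{\Delta-n^2/4}\bigr).
\]
For $(X,g)$ define $\Theta_g$ by the same formula with the $0$-trace. This is the finite part, as $\vep\to0$, of the integral of the kernel over the diagonal in $\{\rho\ge\vep\}$.

\begin{lemma}\label{close.lem}
On the interval $(-1,1)$ we have $\Theta_{M_g}-\Theta_{M_0}=\Theta_g-\Theta_{g_0}$.
\end{lemma}
\begin{proof}
Integrate the wave operators against $\psi\in\cinf_0(-1,1)$. By finite propagation speed, the resulting kernels at $(x,x)$ depend only on the ball $B(x,1)$. On each side of the identity, points with $\dist(x,K)>1$ therefore cancel against the background. The remaining points contribute equally to the two sides.
\end{proof}

For $d=3$ and the sine trace, the next result is due to Li--Wu--Zhou \cite[\S4]{LWZ}. We follow their strategy, using a Laplace transform to treat all dimensions at once.

\begin{proposition}\label{sing.prop}
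Let $M$ be a closed manifold with $\sec\le\kappa$, where $\kappa>0$. Set $\ell=2\inj(M)$ and $T=\pi/(2\sqrt\kappa)$. Then $\Theta_M$ is smooth on $(0,\min(\ell,T))$. If $\ell<T$, then $\Theta_M$ is not smooth in any neighborhood of $\ell$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $M$. The map $\exp_x$ is a local diffeomorphism on $\{|v|<2T\}\subset T_xM$, and we give this ball the pulled-back metric. For $|t|<2T$ let $U_x(t,v)$ solve $(\del_t^2+\Delta-n^2/4)U_x=0$ on the ball, with Cauchy data $(\delta_0,0)$. It is supported in $|v|\le|t|$. Its push-forward solves the same problem on $M$, so the wave kernel of $M$ at $(x,y)$ is $\sum_{\exp_xv=y}U_x(t,v)$.

Let $\chi_+^a(y)=y_+^a/\Gamma(a+1)$, continued analytically in $a$. Hadamard's construction \cite[\S17.4]{Hor} gives, for each $N$, an expansion
\begin{equation}\label{hadamard}
U_x(t,v)=\sum_{j=0}^{J}u_j(x,v)\,\del_t\bigl[\chi_+^{j-n/2}(t^2-|v|^2)\bigr]+r_N(t,x,v),\qquad 0<t<T.
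\end{equation}
Here the $u_j$ are smooth and $u_0>0$. The remainder vanishes for $t<|v|$, and it is continuous and bounded together with its first $N$ derivatives in $t$.

By the implicit function theorem, the set of loops
\[
\calL=\{(x,v):\ 0<|v|<2T,\ \exp_xv=x\}
\]
is a $d$-manifold whose projection to $M$ is a local diffeomorphism. We equip it with the pulled-back volume. On $\calL$ we have $|v|\ge\ell$, and the subset where $|v|\le T$ is compact. For $0<t<T$,
\[
\Theta_M(t)=\int_MU_x(t,0)+w(t),\qquad w(t)=\int_\calL U_x(t,v).
\]
The first term is smooth by \eqref{hadamard}, and $w$ vanishes for $t<\ell$. This proves the first claim.

Now let $\ell<T$, and suppose that $\Theta_M$ is smooth near $\ell$. Then $w$ is smooth on $(0,\ell+3\eta)$ for some $\eta>0$ with $\ell+3\eta<T$. Choose $\psi\in\cinf_0(0,\ell+3\eta)$ equal to $1$ near $[\ell,\ell+2\eta]$. Since $w$ vanishes to infinite order at $\ell$,
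\begin{equation}\label{laplace}
\langle w,\psi e^{-\lambda t}\rangle=O(\lambda^{-\infty})\,e^{-\lambda\ell},\qquad\lambda\to+\infty.
\end{equation}

We compute the same pairing from \eqref{hadamard}. For $\phi\in\cinf_0(\bbR)$ and real $a$,
\[
\langle\chi_+^a,\phi e^{-\lambda y}\rangle=\lambda^{-a-1}\bigl(\phi(0)+O(\lambda^{-1})\bigr).
\]
This is elementary for $a>-1$, and follows for other $a$ by integration by parts. For $t,b>0$ we have $\chi_+^a(t^2-b^2)=(t+b)^a\chi_+^a(t-b)$. Hence, uniformly for $\ell\le|v|\le\ell+\eta$,
\[
\langle U_x(\cdot,v),\psi e^{-\lambda t}\rangle
=\lambda^{n/2}e^{-\lambda|v|}\bigl(u_0(x,v)(2|v|)^{-n/2}+O(\lambda^{-1})\bigr).
\]
For large $\lambda$ this is at least $c\lambda^{n/2}e^{-\lambda|v|}$, with $c>0$. The loops with $|v|>\ell+\eta$ contribute $O(e^{-\lambda(\ell+\eta/2)})$ in total. By Klingenberg's lemma $M$ has a closed geodesic of length $\ell$, so the smooth function $|v|$ takes the value $\ell$ on $\calL$. It is then at most $\ell+1/\lambda$ on a set of volume at least $c\lambda^{-d}$. Thus $\langle w,\psi e^{-\lambda t}\rangle\ge c\lambda^{n/2-d}e^{-\lambda\ell}$ for large $\lambda$, which contradicts \eqref{laplace}.
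\end{proof}

\section{The relative scattering phase}\label{phase.sec}

For non-real $s$, the scattering matrix $S_g(s)$ maps $F|_{\rho=0}$ to $G|_{\rho=0}$, where $u=\rho^{n-s}F+\rho^sG$ solves $(\Delta_g-s(n-s))u=0$ and $F,G$ are smooth up to the boundary \cite{JS,GrZ}. It is meromorphic in $s$, and $S_g(n-s)=S_g(s)^{-1}$. The relative determinant and phase are
\[
\tau_g(s)=\det S_g(s)S_{g_0}(s)^{-1},\qquad
\sigma_g(\xi)=\frac{i}{2\pi}\log\frac{\tau_g(\nh+i\xi)}{\tau_g(\nh)} .
\]
On the line $\re s=\nh$ we have $|\tau_g|=1$, and $\sigma_g$ is real and odd.

We need two facts from \cite[\S\S7--8]{B08} and \cite[\S3]{B10}; see also \cite[\S3]{BP}. The first is the factorization
\[
\tau_g(s)=e^{q(s)}\,\frac{H_g(n-s)}{H_g(s)}\,\frac{H_{g_0}(s)}{H_{g_0}(n-s)},
\]
where $H_g$ is the Hadamard product over $\calR_g$ and $q$ is a polynomial of degree at most $n+1$. The second is the Birman--Krein formula, an identity of distributions on all of $\bbR$:
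\[
\Theta_g(t)-\Theta_{g_0}(t)=\int_0^\infty\cos(t\xi)\,\sigma_g'(\xi)\,d\xi+D_g(t)-D_{g_0}(t).
\]
Here $D_g(t)$ is the sum of $\cosh((\zeta-\nh)t)$ over the resonances $\zeta>\nh$, plus a constant determined by the multiplicity of $\nh$ in $\calR_g$.

For $g\in\calA$ the Hadamard products cancel and $D_g=D_{g_0}$. So the phase is a polynomial, and we measure its size by $L(g)$:
\[
\sigma_g(\xi)=\sum_{0\le j\le n/2}c_j(g)\,\xi^{2j+1},\qquad L(g):=1+\sum_j|c_j(g)|.
\]
By Lemma~\ref{close.lem},
\begin{equation}\label{rel.wave}
\Theta_{M_g}(t)-\Theta_{M_0}(t)=\int_0^\infty\cos(t\xi)\,\sigma_g'(\xi)\,d\xi,\qquad |t|<1.
\end{equation}
Since $\sigma_g'$ is an even polynomial, the right side is supported at $t=0$.

\begin{corollary}\label{inj.cor}
There is $\delta\in(0,1]$ such that, if $g\in\calA$ and $\sec\le\kappa$ on $M_g$ for some $\kappa>0$, then
\[
2\inj(M_g)\ge\min\Bigl(\delta,\frac{\pi}{2\sqrt\kappa}\Bigr).
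\]
\end{corollary}
\begin{proof}
By Proposition~\ref{sing.prop}, $\Theta_{M_0}$ is smooth on $(0,\delta)$ for some $\delta\le1$. By \eqref{rel.wave}, so is every $\Theta_{M_g}$. Now apply Proposition~\ref{sing.prop} to $M_g$.
\end{proof}

To control $L(g)$ we use the fact that, in the physical half-plane, $\tau_g$ has an upper bound that does not depend on what lies inside $K$. The representation of the scattering matrix in the following proof is standard in black box scattering; compare \cite{PZ,B10}.

\begin{lemma}\label{tau.lem}
Suppose that $\re s>\nh$, $s\notin\bbR$, and $n-s$ is not a pole of $R_{g_0}$. Then $\sup_{g\in\calA}|\tau_g(s)|<\infty$.
\end{lemma}
\begin{proof}
Let $P$ be the Poisson operator of $g_0$ at $n-s$. Thus $Pf$ is the solution whose $\rho^s$ coefficient is $f$ and whose $\rho^{n-s}$ coefficient is $S_{g_0}(s)^{-1}f$. For compactly supported $w$ let $Bw=(\rho^{-s}R_{g_0}(s)w)|_{\rho=0}$. The kernels of $P$ and $B$ are smooth on the product of $X_0$ with its boundary at infinity \cite{MM,JS}.

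Choose $\chi_1,\chi_2\in\cinf_0(X_0)$ with $\chi_1=1$ near $K_0$ and $\chi_2=1$ near the support of $\chi_1$. On $X$ set
\[
v=R_g(s)[\Delta,\chi_1]Pf,\qquad u=(1-\chi_1)Pf+v.
\]
Then $(\Delta_g-s(n-s))u=0$. The function $(1-\chi_2)v$ lies in $L^2(X_0)$, and $\Delta_{g_0}-s(n-s)$ maps it to $-[\Delta,\chi_2]v$. It therefore equals $-R_{g_0}(s)[\Delta,\chi_2]v$. Reading off the two coefficients of $u$ gives
\[
S_g(s)S_{g_0}(s)^{-1}=I-\bigl(B[\Delta,\chi_2]\bigr)\,R_g(s)\,\bigl([\Delta,\chi_1]P\bigr).
\]
The two outer factors are independent of $g$. Their kernels are smooth and compactly supported, so they are Hilbert--Schmidt. By the spectral theorem, $\norm{R_g(s)}\le|\im s(n-s)|^{-1}$. The lemma follows from $|\det(I+A)|\le\exp\norm{A}_1$.
\end{proof}

It follows that if the phases are unbounded, then the linear term dominates.

\begin{proposition}\label{linear.prop}
If $g_i\in\calA$ and $L(g_i)\to\infty$, then $\sigma_{g_i}(\xi)/L(g_i)\to\xi$ coefficientwise.
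\end{proposition}
\begin{proof}
Let $p$ be the limit of a subsequence. It is a real odd polynomial whose coefficients have absolute values summing to $1$. For complex $\xi$ we have $\log|\tau_g(\nh+i\xi)|=2\pi\im\sigma_g(\xi)$. By Lemma~\ref{tau.lem}, $\im p\le0$ on a dense subset of the lower half-plane, and hence on all of it. A polynomial of degree at least two has positive imaginary part far out along some ray in that half-plane. So $p$ is linear, and then $p(\xi)=\xi$.
\end{proof}

\section{Heat invariants}\label{heat.sec}

The heat invariants of a closed manifold $M$ are defined by
\[
\tr e^{-t\Delta}\sim(4\pi t)^{-d/2}\sum_{k\ge0}a_k(M)\,t^k,\qquad t\to0.
\]
The first three are $a_0=\vol(M)$, $a_1=\frac16\int\Scal$, and
\begin{equation}\label{a2}
a_2=\frac1{360}\int_M\bigl(5\,\Scal^2-2|\Ric|^2+2|\Rm|^2\bigr).
\end{equation}

\begin{proposition}\label{heat.prop}
If $d$ is even, then $L(g)=1$ and $a_k(M_g)=a_k(M_0)$ for all $g\in\calA$ and all $k$. In every dimension,
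\begin{equation}\label{aL}
|a_k(M_g)|\preceq L(g)\ \text{ for each }k,\qquad L(g)\preceq1+\sum_{j\le n/2}|a_j(M_g)|,
\end{equation}
and $\vol(M_{g_i})/L(g_i)\to0$ along any sequence in $\calA$ with $L(g_i)\to\infty$.
\end{proposition}
\begin{proof}
Pair \eqref{rel.wave}, in the variable $u$, with $(4\pi t)^{-1/2}e^{-u^2/4t}\psi(u)$, where $\psi\in\cinf_0(-1,1)$ equals $1$ near $0$. For a fixed manifold, removing $\psi$ changes the result by $O(t^\infty)$. We obtain the identity of formal series
\[
(4\pi t)^{-d/2}\sum_k\bigl[a_k(M_g)-a_k(M_0)\bigr]t^k
=e^{-n^2t/4}\sum_{j\le n/2}\Gamma(j+\tfrac32)\,c_j(g)\,t^{-j-1/2}.
\]
If $d$ is even, the two sides have no power of $t$ in common, so both vanish. If $d$ is odd, each difference $a_k(M_g)-a_k(M_0)$ is a fixed linear combination of the $c_j(g)$. The equations with $k\le n/2$ form an invertible triangular system, which gives \eqref{aL}. The equation for $k=0$ says that $\vol(M_g)-\vol(M_0)$ is a fixed multiple of $c_{n/2}(g)$. Since $n/2\ge1$, Proposition~\ref{linear.prop} shows that this coefficient is $o(L(g))$.
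\end{proof}

For $k\ge2$ define
\[
E_k(M)=\sum_{i=0}^{k-2}\int_M|\nabla^i\Rm|^{2k/(i+2)},
\]
which scales in the same way as $a_k$. The next lemma is a form of the heat invariant bootstrap of \cite{OPS,BPP,Zhou} in which no Sobolev constant appears.

\begin{lemma}\label{energy.lem}
For $k\ge2$ there is $C=C(d,k)$ such that every closed $d$-manifold satisfies
\[
|a_k|\le CE_k,\qquad E_k\le C\Bigl(|a_k|+\int|\Rm|^k\Bigr).
\]
\end{lemma}
\begin{proof}
For $k=2$ this is clear from \eqref{a2}, so let $k\ge3$. Call \emph{cubic} any universal linear combination of integrals of complete contractions of
\[
\nabla^{i_1}\Rm\otimes\dots\otimes\nabla^{i_l}\Rm,\qquad l\ge3,\quad\textstyle\sum_a(i_a+2)=2k .
\]
By Branson--Gilkey--\O rsted \cite{BGO}, there is $\gamma_k>0$ such that
\begin{equation}\label{leading}
a_k=(-1)^k\gamma_k\int\Bigl[(k^2-k-1)|\nabla^{k-2}\Scal|^2+2|\nabla^{k-2}\Ric|^2\Bigr]+\text{cubic}.
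\end{equation}
The second Bianchi identity gives $\Delta\Rm=\nabla^2\Ric+\Rm*\Rm$, in the usual schematic notation. Integrating by parts and commuting derivatives, we find
\begin{equation}\label{bianchi}
\int|\nabla^{k-2}\Rm|^2=\int\nabla^{k-2}\Rm*\nabla^{k-2}\Ric+\text{cubic}.
\end{equation}

Put $p_i=2k/(i+2)$ and $A_i=\int|\nabla^i\Rm|^{p_i}$, so that $p_0=k$ and $p_{k-2}=2$. A cubic term contains at most $2k-6$ derivatives. After integration by parts we may therefore assume that each $i_a\le k-3$. Since $\sum_a1/p_{i_a}=1$, Young's inequality bounds the term by $C\sum_{i\le k-3}A_i$. Now \eqref{leading} gives $|a_k|\le CE_k$. Combined with \eqref{bianchi} and Cauchy--Schwarz, it also gives
\begin{equation}\label{top}
A_{k-2}\le C|a_k|+C\sum_{i\le k-3}A_i .
\end{equation}

Hamilton's inequality \cite[Thm.~12.1]{Ham} states that any tensor $T$ on a closed manifold satisfies
\[
\norm{\nabla T}_{2r}^2\le(2r-2+d)\,\norm{\nabla^2T}_p\,\norm{T}_q,\qquad \tfrac1p+\tfrac1q=\tfrac1r\le1.
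\]
So the numbers $f_i=\norm{\nabla^i\Rm}_{p_i}$ obey $f_i^2\le Cf_{i-1}f_{i+1}$ for $1\le i\le k-3$. Hence $f_i\le Cf_0^{1-i/(k-2)}f_{k-2}^{i/(k-2)}$, which is to say
\[
A_i\le CA_0^{1-\theta_i}A_{k-2}^{\theta_i},\qquad\theta_i=\frac{ik}{(k-2)(i+2)} .
\]
For $i\le k-3$ we have $\theta_i<1$, so $A_i\le\eta A_{k-2}+C_\eta A_0$ for any $\eta>0$. Inserting this in \eqref{top} with $\eta$ small completes the proof.
\end{proof}

A curvature bound that is merely linear in the unknown $L(g)$ is now enough to bound $L(g)$.

\begin{proposition}\label{L.prop}
Suppose that $\int_{M_g}|\Rm|^k\preceq L(g)$ for some integer $k\ge2$ with $k>n/2$. Then $L(g)\preceq1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{energy.lem} and \eqref{aL}, $E_k(M_g)\preceq L(g)$. Let $j\le n/2$. We apply H\"older's inequality to the formulas for $a_0$ and $a_1$, or to the bound $|a_j|\le CE_j$ if $j\ge2$. This yields
\[
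|a_j(M_g)|\le CE_k(M_g)^{j/k}\vol(M_g)^{1-j/k}\preceq L(g)\Bigl(\frac{\vol(M_g)}{L(g)}\Bigr)^{1-j/k}.
\]
If $L(g)\to\infty$ along a sequence, the right side is $o(L(g))$ by Proposition~\ref{heat.prop}. This contradicts the second estimate in \eqref{aL}.
\end{proof}

\section{Finiteness of diffeomorphism types}\label{finite.sec}

Consider a complete $N$-manifold with $\sec\le\kappa$, where $\kappa>0$, and a subharmonic function $u\ge0$ on it. The comparison theorem for the mean curvature of geodesic spheres shows that
\begin{equation}\label{mean}
r\longmapsto(\sin\sqrt\kappa r)^{1-N}\int_{\del B(p,r)}u
\quad\text{is nondecreasing for }r<\min\Bigl(\inj,\frac{\pi}{2\sqrt\kappa}\Bigr).
\end{equation}

\begin{proposition}\label{vol.prop}
In any dimension, if the sectional curvatures of the members of $\calA$ have a common upper bound, then
\[
\inj(M_g)\succeq1,\qquad L(g)\preceq1,\qquad \vol(M_g)\preceq1.
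\]
Moreover $\vol B(x,r)\preceq r^d$ for all balls in $M_g$.
\end{proposition}
\begin{proof}
Since the cap is fixed, all the $M_g$ satisfy $\sec\le\kappa$ for one $\kappa>0$. Corollary~\ref{inj.cor} gives the bound on the injectivity radius. So \eqref{mean} holds on $M_g$ and on $M_g\times\bbR$ for $r\le r_0$, with $r_0>0$ independent of $g$.

Let $\phi_j$ be an orthonormal basis of real eigenfunctions on $M_g$, with eigenvalues $\lambda_j$. For $x\in M_g$ and $r\le r_0$, the function
\[
f(y,h)=\sum_{\lambda_j\le r^{-2}}\phi_j(x)\phi_j(y)\cosh\bigl(h\sqrt{\lambda_j}\bigr)
\]
is harmonic on $M_g\times\bbR$. Applying \eqref{mean} to $f^2$ gives
\[
f(x,0)^2\preceq r^{-d-1}\int_{M_g\times(-r,r)}f^2\preceq r^{-d}f(x,0).
\]
Thus $f(x,0)\preceq r^{-d}$, and integration over $x$ gives $\#\{\lambda_j\le r^{-2}\}\preceq r^{-d}\vol(M_g)$.

Fix an even $\psi\in\cinf_0(-1,1)$ with $\psi(0)=1$. Since $\hat\psi$ decays rapidly, the eigenvalue count implies $|\langle\Theta_{M_g},\psi\rangle|\preceq\vol(M_g)$. By \eqref{rel.wave},
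\[
\Bigl|\int_0^\infty\hat\psi(\xi)\,\sigma_g'(\xi)\,d\xi\Bigr|\preceq1+\vol(M_g).
\]
Suppose that $L(g)\to\infty$ along a sequence, and divide by $L(g)$. The left side tends to $\int_0^\infty\hat\psi=\pi$ by Proposition~\ref{linear.prop}, while the right side tends to $0$ by Proposition~\ref{heat.prop}. Hence $L(g)\preceq1$, and $\vol(M_g)\preceq1$ by \eqref{aL}. The bound for balls follows from this and from \eqref{mean} with $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite.thm}]
Every unit ball of $X$ is isometric to a unit ball of $M_g$ or of $X_0$. Proposition~\ref{vol.prop} therefore gives $\inj(X,g)\succeq1$ and $\vol(K,g)\preceq1$. By \cite[Cor.~5.2]{BP}, which rests on Grove--Petersen--Wu \cite{GPW}, a subset of $\calM(X_0,g_0,K_0)$ with these two bounds contains finitely many diffeomorphism types when $d\ge5$.
\end{proof}

\section{Compactness theorems}\label{cpt.sec}

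Suppose that a closed manifold has $|\Rm|\le\Lambda$ and $\inj\ge\iota>0$. Then normal coordinates are uniformly bi-Lipschitz on balls of a fixed radius. We apply Morrey's inequality in these coordinates to $|\nabla^i\Rm|$, whose gradient is bounded by $|\nabla^{i+1}\Rm|$. With $k=(i+3)d$, the energy $E_k$ controls the latter in $L^{2d}$, so
\begin{equation}\label{morrey}
\sup|\nabla^i\Rm|\le C(d,i,\Lambda,\iota)\Bigl(E_k^{(i+2)/2k}+E_k^{(i+3)/2k}\Bigr).
\end{equation}

For the rest of this section, let $m$ be the least integer greater than $d/2$, and let
\[
\mu(g)=\sup_{M_g}|\Rm|.
\]
Corollary~\ref{inj.cor} says that $M_g$ cannot collapse at the scale of its largest curvature. We exploit this by rescaling, as is done for $d=3$ in \cite[\S2]{LWZ}.

\begin{lemma}\label{sup.lem}
There are constants $C$, depending on $\calA$, and $C_d$, depending only on $d$, such that
\[
\mu(g)^{m-d/2}\le CL(g)+C_d\int_{M_g}|\Rm|^m,\qquad g\in\calA.
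\]
\end{lemma}
\begin{proof}
Write $\mu=\mu(g)$. Since $L\ge1$, we may assume $\mu\ge\delta^{-2}\ge1$. Multiply the metric of $M_g$ by $\mu$. The new metric has $\sup|\Rm|=1$. Its injectivity radius is at least $\frac12$, by Corollary~\ref{inj.cor} with $\kappa=\mu$. By \eqref{morrey} with $i=0$ and $k=3d$, its energy $E_k$ is bounded below by a positive constant that depends only on $d$. Scaling back and using Lemma~\ref{energy.lem}, we get
\[
\mu^{k-d/2}\le C_d\Bigl(|a_k(M_g)|+\mu^{k-m}\int_{M_g}|\Rm|^m\Bigr).
\]
Divide by $\mu^{k-m}\ge1$ and apply \eqref{aL}.
\end{proof}

All of our compactness results follow from the next proposition.

\begin{proposition}\label{cpt.prop}
If $\int_{M_g}|\Rm|^m\preceq L(g)$, then $\calA$ is precompact.
\end{proposition}
\begin{proof}
Proposition~\ref{L.prop} gives $L(g)\preceq1$, so the volume and each heat invariant of $M_g$ are bounded. Lemma~\ref{sup.lem} then gives $\mu(g)\preceq1$, and Corollary~\ref{inj.cor} gives $\inj(M_g)\succeq1$. By Lemma~\ref{energy.lem} each $E_k(M_g)$ is bounded, and by \eqref{morrey} so is each $\sup|\nabla^i\Rm|$. These are the hypotheses of the $\cinf$ Cheeger--Gromov theorem; see \cite[Thm.~6.1]{BP}. Any sequence in $\calA$ therefore has a subsequence $g_j$, with diffeomorphisms $\varphi_j:M\to M_{g_j}$, such that the pulled-back metrics converge smoothly to a metric on the closed manifold $M$.

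It remains to restore the ends. Let $W=M_0-K_0$ and let $\iota_j:W\to M_{g_j}$ be the inclusion. The maps $\psi_j=\varphi_j^{-1}\circ\iota_j$ are isometric embeddings for a smoothly convergent sequence of metrics on $M$. A subsequence converges in $\cinf_{\rm loc}$ to a local isometry $\psi:W\to M$. It is injective, because
\[
\dist(\iota_jx,\iota_jy)\ge\min\bigl(\dist(x,y),\dist(x,K_0)\bigr).
\]
Near the compact set $\psi(Z)$ we can write $\psi_j\circ\psi^{-1}=\exp V_j$, with vector fields $V_j\to0$ in $\cinf$. Multiplying $V_j$ by a fixed cutoff gives, for large $j$, diffeomorphisms $\theta_j\to\mathrm{id}$ of $M$ with $\theta_j\circ\psi=\psi_j$ near $Z$. After replacing $\varphi_j$ by $\varphi_j\circ\theta_j$, the metrics still converge, and $\varphi_j\circ\psi=\iota_j$ near $Z$. Now replace $\psi(Z)$ by the closure of $X_0-Y_0$, and extend $\varphi_j$ by the identity. This produces the required limit in $\calM(X_0,g_0,K_0)$, with core $K=M-\psi(W)$.
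\end{proof}

\subsection{Compactness in dimension three}

\begin{proof}[Proof of Theorem~\ref{3d.thm}]
Here $m=2$ and $|\Rm|^2=4|\Ric|^2-\Scal^2$. By \eqref{a2},
\[
360\,a_2(M_g)=\int_{M_g}\bigl(3\,\Scal^2+6|\Ric|^2\bigr)\ge\frac32\int_{M_g}|\Rm|^2 .
\]
So $\int|\Rm|^2\preceq L(g)$ by \eqref{aL}, and Proposition~\ref{cpt.prop} applies.
\end{proof}

The same argument works for $d=2$, where it recovers \cite[Thm.~1.1]{BP} without uniformization.

\subsection{Compactness in dimensions four to six}

We need two results that are proved in \S\ref{a3.sec}.

\begin{proposition}\label{a3.prop}
There is a universal constant $C$ such that every closed manifold of dimension $d\le6$ satisfies
\[
\int|\Rm|^3\le C\Bigl(|a_3|+\int\sec_+^3\Bigr).
\]
\end{proposition}

\begin{lemma}\label{gap.lem}
Let $N$ be a complete, simply connected manifold of dimension $d\ge3$ with $\sec\le0$. Suppose that $\Scal\in L^{d/2}(N)$, and that $\vol B(p,r)\le Cr^d$ for some $p$ and all $r$. Then $N$ is flat.
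\end{lemma}

\begin{proof}[Proof of Theorem~\ref{456.thm}]
By Proposition~\ref{vol.prop} and \eqref{aL}, the volume and each heat invariant of $M_g$ are bounded. Proposition~\ref{a3.prop} then gives
\begin{equation}\label{L3}
\int_{M_g}|\Rm|^3\preceq1.
\end{equation}
For $d=4,5$ we have $m=3$, and Proposition~\ref{cpt.prop} finishes the proof.

For $d=6$ the bound \eqref{L3} is scale invariant. By Proposition~\ref{cpt.prop} it suffices to show that $\mu(g)\preceq1$. Suppose instead that $\mu_j=\mu(g_j)\to\infty$. Let $h_j$ be $\mu_j$ times the metric of $M_{g_j}$, and choose $x_j$ with $|\Rm_{h_j}|(x_j)=1$. For $k\ge3$, Lemma~\ref{energy.lem} and the bound $|\Rm_{h_j}|\le1$ give
\[
E_k(h_j)\le C\Bigl(\mu_j^{3-k}|a_k(M_{g_j})|+\int_{M_{g_j}}|\Rm|^3\Bigr)\preceq1.
\]
By Proposition~\ref{vol.prop}, $\inj(h_j)\to\infty$. So \eqref{morrey} bounds every covariant derivative of $\Rm_{h_j}$. In normal coordinates at $x_j$, a subsequence of the $h_j$ converges in $\cinf_{\rm loc}$ to a complete metric on $\bbR^6$ with $|\Rm|(0)=1$.

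The limit has $\sec\le0$, because the upper curvature bound is divided by $\mu_j$. It inherits \eqref{L3} and the scale-invariant bound on volumes of balls from Proposition~\ref{vol.prop}. By Lemma~\ref{gap.lem} it is flat, which is a contradiction.
\end{proof}

\subsection{Compactness in arbitrary dimension}

\begin{proof}[Proof of Theorem~\ref{crit.thm}]
A precompact set has uniformly bounded curvature, so the condition is necessary. For the converse let $F=|\Rm|$, or $F=\sec_+$ if $d=4,5$. In the second case $m=3$, and we use Proposition~\ref{a3.prop} and \eqref{aL}. In both cases
\[
\int_{M_g}|\Rm|^m\le CL(g)+C_d\int_{M_g}F^m ,
\]
where, as before, $C_d$ denotes a constant depending only on $d$. Increase $\lambda_0$ so that it exceeds $|\Rm|$ on the cap. Then the hypothesis \eqref{crit} for $F$ holds on $M_g$. Since $F\le\mu(g)$ and $m-d/2\ge\frac12$,
\[
\int_{M_g}F^m\le\lambda_0^m\vol(M_g)+m\vep_d\int_0^{\mu(g)}\lambda^{m-1-d/2}\,d\lambda
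\le CL(g)+2m\vep_d\,\mu(g)^{m-d/2}.
\]
Together with Lemma~\ref{sup.lem}, these estimates give
\[
\int_{M_g}|\Rm|^m\le CL(g)+C_d\,\vep_d\int_{M_g}|\Rm|^m .
\]
Choose $\vep_d=1/(2C_d)$ and apply Proposition~\ref{cpt.prop}.
\end{proof}

Let $\mathcal I$ denote the curvature tensor of constant sectional curvature $1$.

\begin{corollary}\label{4d.cor}
There is a universal $\vep>0$ such that, if $d=4$ and one member of $\calA$ satisfies $\int_X|\Rm+\mathcal I|^2<\vep$, then $\calA$ is precompact.
\end{corollary}
\begin{proof}
Let $\mathcal W$ be the Weyl tensor and $\Ric^\circ$ the trace-free Ricci tensor. On a closed $4$-manifold, \eqref{a2} gives
\[
360a_2+696(a_1+a_0)=\int\Bigl(2|\mathcal W|^2+2|\Ric^\circ|^2+\tfrac{29}6(\Scal+12)^2\Bigr).
\]
By Proposition~\ref{heat.prop}, this integral over $M_g$ is independent of $g\in\calA$. The same is then true of the integral over $X$. The integrand is comparable to $|\Rm+\mathcal I|^2$, so every member has $\int_X|\Rm+\mathcal I|^2\le C\vep$, with $C$ universal. For small $\vep$, Chebyshev's inequality gives \eqref{crit} with $\lambda_0=2|\mathcal I|$.
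\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed.thm}]
Let the $M_g$ be the given closed manifolds, and let $M_0$ be one of them. Their wave traces and heat invariants coincide. So \eqref{rel.wave}, Corollary~\ref{inj.cor} and Proposition~\ref{heat.prop} hold with $\sigma_g=0$ and $L=1$. The proofs above then apply, with the last paragraph of the proof of Proposition~\ref{cpt.prop} omitted.
\end{proof}

\section{Curvature estimates under an upper bound}\label{a3.sec}

We use the convention that $\Rm_{ijij}$ is the sectional curvature in an orthonormal frame. For an algebraic curvature tensor $T$, let $r_{ij}=T_{ikjk}$ and $S=r_{ii}$, with summation over repeated indices. Define the cubic form
\[
\begin{split}
Q(T)={}&35S^3-42S|r|^2+42S|T|^2-36\,r_{ij}r_{jk}r_{ki}+20\,r_{ij}r_{kl}T_{ikjl}\\
&-8\,r_{ij}T_{iabc}T_{jabc}+24\,T_{ijkl}T_{klab}T_{abij}.
\end{split}
\]
Sakai's formula \cite{Sak} for the third heat invariant (see also \cite{AMS}) is
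\begin{equation}\label{sakai}
45360\,a_3=\int\Bigl(Q(\Rm)-142|\nabla\Scal|^2-26|\nabla\Ric|^2-7|\nabla\Rm|^2\Bigr).
\end{equation}
We will show that in nonpositive curvature the cubic term has the same sign as the gradient terms.

\begin{lemma}\label{Q.lem}
Let $d\le6$. If $T$ has nonnegative sectional curvature, then
\[
Q(T)\ge5S^3+14S|T|^2\ge c|T|^3
\]
for a universal $c>0$.
\end{lemma}
\begin{proof}
In any orthonormal frame the sectional curvatures $K_{ij}$ are nonnegative, and $\sum_{i<j}K_{ij}=S/2$. In a frame that diagonalizes $r$, the eigenvalues $r_i=\sum_jK_{ij}$ therefore lie in $[0,S/2]$. Hence
\begin{equation}\label{easy}
\begin{gathered}
|r|^2\le\tfrac12S^2,\qquad r_{ij}r_{jk}r_{ki}\le\tfrac14S^3,\qquad r_{ij}T_{iabc}T_{jabc}\le\tfrac12S|T|^2,\\
r_{ij}r_{kl}T_{ikjl}=\textstyle\sum_{i,k}r_ir_kK_{ik}\ge0.
\end{gathered}
\end{equation}

For the last term of $Q$ we need a lower bound on the curvature operator $\mathcal T$ on $\Lambda^2$. We first estimate the mixed components by polarization, as in Berger's classical inequality. Take any orthonormal frame, distinct indices $i,j,k,l$, and signs $\alpha,\beta$. The quadratic form of $\mathcal T$ is nonnegative on $(e_i+\alpha e_j)\wedge(e_k+\beta e_l)$. Averaging over the sign choices $(\alpha,\beta)$ and $(-\alpha,-\beta)$ gives
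\[
2|T_{ikjl}+T_{iljk}|\le K_{ik}+K_{il}+K_{jk}+K_{jl}\le S/2 .
\]
By the first Bianchi identity,
\[
3T_{1234}=(T_{1234}+T_{1432})-(T_{1243}+T_{1342}).
\]
Each bracket is at most $S/4$ in absolute value. So $|T_{1234}|\le S/6$, and likewise for any four distinct indices.

In a suitable frame, a unit $2$-form is $\omega=\sum_a\omega_a\,e_{2a-1}\wedge e_{2a}$. Since $d\le6$, there are at most three pairs $a<b$, and $2|\omega_a\omega_b|\le1$ for each. Discarding the nonnegative diagonal terms, we get
\[
\langle\mathcal T\omega,\omega\rangle\ge-\sum_{a<b}|T_{2a-1,2a,2b-1,2b}|\ge-S/2 .
\]
Because $|T|^2=4\tr\mathcal T^2$, it follows that
\[
T_{ijkl}T_{klab}T_{abij}=8\tr\mathcal T^3\ge-4S\tr\mathcal T^2=-S|T|^2 .
\]
Combining this with \eqref{easy},
\[
Q(T)\ge(35-21-9)S^3+(42-4-24)S|T|^2=5S^3+14S|T|^2.
\]
Finally, if $S=0$ then all sectional curvatures vanish and $T=0$. By compactness and homogeneity, $S\ge c|T|$.
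\end{proof}

\begin{proof}[Proof of Proposition~\ref{a3.prop}]
At each point, $T=\sec_+\mathcal I-\Rm$ has nonnegative sectional curvature. Since $Q$ is a cubic form, Lemma~\ref{Q.lem} and Young's inequality give
\[
-Q(\Rm)=Q(T-\sec_+\mathcal I)\ge c|T|^3-C\bigl(|T|^2\sec_++\sec_+^3\bigr)\ge c'|\Rm|^3-C'\sec_+^3 .
\]
By \eqref{sakai}, the integral of the left side is at most $-45360\,a_3$.
\end{proof}

Lemma~\ref{gap.lem} is a gap theorem of the type studied by Greene--Wu \cite{GW}. We prove it by applying the standard monotonicity argument for stress-energy tensors to the Einstein tensor.

\begin{proof}[Proof of Lemma~\ref{gap.lem}]
Let $h$ be the metric. The tensor $G=\Ric-\frac12\Scal\,h$ is divergence free. In an orthonormal frame, $G(e_1,e_1)=-\sum_{1<i<j}\sec(e_i,e_j)$. Hence
\[
0\le G\le\tfrac12|\Scal|\,h,\qquad\tr G=\tfrac{d-2}2|\Scal|.
\]
The function $u=\frac12\dist(p,\cdot)^2$ is smooth, and $\nabla^2u\ge h$. Write $B_r=B(p,r)$, with outward unit normal $\nu$. The divergence theorem gives
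\[
\frac{d-2}2\int_{B_r}|\Scal|\le\int_{B_r}\langle G,\nabla^2u\rangle
=r\int_{\del B_r}G(\nu,\nu)\le\frac r2\int_{\del B_r}|\Scal| .
\]
Thus $\Phi(r)=r^{2-d}\int_{B_r}|\Scal|$ is nondecreasing. On the other hand, H\"older's inequality and the volume bound show that, for any fixed $r_1$,
\[
\limsup_{r\to\infty}\Phi(r)\le C\,\norm{\Scal}_{L^{d/2}(N-B_{r_1})} .
\]
The right side tends to $0$ as $r_1\to\infty$. So $\Phi$ vanishes identically and $\Scal=0$. Since $\sec\le0$, the manifold is flat.
\end{proof}

Six is the last dimension in which $a_3$ can rule out concentration. For $\beta>1$, the cone $dr^2+\beta^2r^2g_{S^n}$ has nonpositive curvature. On it $|\Rm|^3+|\nabla\Rm|^2$ is a multiple of $r^{-6}$, which is integrable at the vertex once $d\ge7$. Nor does coercivity extend to all the higher invariants. The heat kernel of $\mathbb H^5$ on the diagonal is $(4\pi t)^{-5/2}e^{-4t}(1+2t/3)$, so $a_6=0$ for every closed hyperbolic $5$-manifold.

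\begin{thebibliography}{99}

\bibitem{And} M.~T. Anderson, \emph{Remarks on the compactness of isospectral sets in low dimensions}, Duke Math. J. \textbf{63} (1991), 699--711.

\bibitem{AMS} T.~Arias-Marco and D.~Schueth, \emph{Inaudibility of sixth order curvature invariants}, arXiv:1506.02447.

\bibitem{B08} D.~Borthwick, \emph{Upper and lower bounds on resonances for manifolds hyperbolic near infinity}, Comm. Partial Differential Equations \textbf{33} (2008), 1507--1539.

\bibitem{B10} D.~Borthwick, \emph{Sharp upper bounds on resonances for perturbations of hyperbolic space}, Asymptot. Anal. \textbf{69} (2010), 45--85.

\bibitem{BJP} D.~Borthwick, C.~Judge, and P.~A. Perry, \emph{Determinants of Laplacians and isopolar metrics on surfaces of infinite area}, Duke Math. J. \textbf{118} (2003), 61--102.

\bibitem{BP} D.~Borthwick and P.~A. Perry, \emph{Inverse scattering results for manifolds hyperbolic near infinity}, J. Geom. Anal. \textbf{21} (2011), 305--333; arXiv:0906.0542.

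\bibitem{BGO} T.~Branson, P.~Gilkey, and B.~\O rsted, \emph{Leading terms in the heat invariants}, Proc. Amer. Math. Soc. \textbf{109} (1990), 437--450.

\bibitem{BGP} R.~Brooks, R.~Gornet, and P.~Perry, \emph{Isoscattering Schottky manifolds}, Geom. Funct. Anal. \textbf{10} (2000), 307--326.

\bibitem{BPP} R.~Brooks, P.~Perry, and P.~Petersen, \emph{Compactness and finiteness theorems for isospectral manifolds}, J. Reine Angew. Math. \textbf{426} (1992), 67--89.

\bibitem{GrZ} C.~R. Graham and M.~Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{GW} R.~E. Greene and H.~Wu, \emph{Gap theorems for noncompact Riemannian manifolds}, Duke Math. J. \textbf{49} (1982), 731--756.

\bibitem{GPW} K.~Grove, P.~Petersen, and J.-Y. Wu, \emph{Geometric finiteness theorems via controlled topology}, Invent. Math. \textbf{99} (1990), 205--213.

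\bibitem{GZ95} L.~Guillop\'e and M.~Zworski, \emph{Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity}, Asymptotic Anal. \textbf{11} (1995), 1--22.

\bibitem{GZ97} L.~Guillop\'e and M.~Zworski, \emph{Scattering asymptotics for Riemann surfaces}, Ann. of Math. \textbf{145} (1997), 597--660.

\bibitem{Gur} M.~J. Gursky, \emph{Compactness of conformal metrics with integral bounds on curvature}, Duke Math. J. \textbf{72} (1993), 339--367.

\bibitem{Ham} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{JS} M.~S. Joshi and A.~S\'a~Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. \textbf{184} (2000), 41--86.

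\bibitem{LWZ} Y.~Li, Y.~Wu, and J.~Zhou, \emph{Shortest closed geodesics on three-dimensional isospectral manifolds}, preprint (2026), arXiv:2609.28380.

\bibitem{LW} X.~Liu and Z.~Wang, \emph{On isospectral compactness in conformal class for 4-manifolds}, arXiv:1606.02070.

\bibitem{MM} R.~Mazzeo and R.~B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{OPS} B.~Osgood, R.~Phillips, and P.~Sarnak, \emph{Compact isospectral sets of surfaces}, J. Funct. Anal. \textbf{80} (1988), 212--234.

\bibitem{PZ} V.~Petkov and M.~Zworski, \emph{Semi-classical estimates on the scattering determinant}, Ann. Henri Poincar\'e \textbf{2} (2001), 675--711.

\bibitem{Sak} T.~Sakai, \emph{On eigen-values of Laplacian and curvature of Riemannian manifold}, T\^ohoku Math. J. \textbf{23} (1971), 589--603.

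\bibitem{Zhou} G.~Zhou, \emph{Compactness of isospectral compact manifolds with bounded curvatures}, Pacific J. Math. \textbf{181} (1997), 187--200.

\end{thebibliography}

\end{document}
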